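\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Im}{\operatorname{Im}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Estimates for periodic Zakharov-Shabat operators\\
via harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Korotyaev-Kargaev estimates
between the $\ell^p$-norms of the gap lengths, the slit heights and the
actions of a periodic Zakharov-Shabat operator. The Poisson formula,
applied to the harmonic measure of a single slit, bounds the sequence of
heights by a convolution of the sequence of gap lengths. Young's
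inequality then treats all $p$ at once. The weighted estimates follow
from this and from Bernstein's inequality.
\end{abstract}

\section{Introduction and main results}

Let $V_1,V_2\in L^1(0,1)$ be real functions, extended with period $1$.
The Zakharov-Shabat operator in $L^2(\R)\oplus L^2(\R)$ is
$$
\mathcal T=\mathcal J\frac{d}{dt}+V(t),\qquad
V=\begin{pmatrix}V_1&V_2\\V_2&-V_1\end{pmatrix},\qquad
\mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
We begin with the classical description of its spectrum and quasimomentum
\cite{MO,Mi,KK1}. The spectrum is the union of the bands
$\sigma_n=[z_{n-1}^+,z_n^-]$, $n\in\Z$. Between them lie the gaps
$g_n=(z_n^-,z_n^+)$, some of which may be empty. The Lyapunov function is
the entire function $\Delta(z)=\frac12\operatorname{Tr}\psi(1,z)$, where
$\psi$ is the matrix solution of $\mathcal J\psi'+V\psi=z\psi$,
$\psi(0,z)=I$. Gronwall's inequality gives
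\begin{equation}\label{type}
|\Delta(z)|\le C(V)\,e^{|\Im z|},\qquad z\in\C .
\end{equation}
The quasimomentum $k(z)=u(z)+iv(z)$, $z=x+iy$, is a conformal mapping of
$\C_+$ onto the comb $\C_+\setminus\bigcup_n[\pi n,\pi n+ih_n]$. It is
continuous in $\overline{\C}_+$ and satisfies
$$
\cos k(z)=\Delta(z),\qquad k(iy)=iy(1+o(1))\quad\text{as } y\to+\infty .
$$
It maps $\sigma_n$ bijectively onto $[\pi(n-1),\pi n]$. On a nonempty gap
$g_n$ we have $u=\pi n$, $v>0$ and $\max v=h_n$, while $h_n=0$ if $g_n$ is
empty. In particular
\begin{equation}\label{H}
\sup_{\R}|\Delta|=\cosh H,\qquad H:=\sup_n h_n,
\end{equation}
and $H<\infty$ by \eqref{type}.

The actions $A_n$ and the effective masses $\mu_n^\pm$ are given by
\begin{equation}\label{Amu}
A_n=J_n^2=\frac2\pi\int_{g_n}v(x)\,dx,\quad J_n\ge0,\qquad
\mu_n^\pm=\pm\lim_{g_n\ni x\to z_n^\pm}\frac{v(x)^2}{2|x-z_n^\pm|},
\end{equation}
with $\mu_n^\pm=0$ for an empty gap. We write $g=(|g_n|)$, $h=(h_n)$,
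$J=(J_n)$, $\mu^\pm=(\mu_n^\pm)$. For a weight $\omega_n\ge1$ we put
$\|f\|_{p,\omega}^p=\sum_n\omega_n|f_n|^p$, and $\|f\|_p$ is the usual
$\ell^p$-norm. Norms may be infinite. Throughout,
$$
\frac1p+\frac1q=1,\qquad \alpha_p=\frac{2^{p(p+3)}}{\pi},\qquad
C_p=\Big(\frac{\pi^2}{2}\Big)^{1/p}.
$$
Our purpose is to give short proofs of the following two theorems of
Korotyaev and Kargaev \cite[Theorems 1.1 and 1.2]{KoKa}.

\begin{theorem}\label{T1}
Let $V\in L^1(0,1)$ and $1\le p<\infty$. Then
\begin{gather}
2^{-p}\|g\|_p\le\|h\|_p\le2\|g\|_p\big(1+\alpha_p\|g\|_p^p\big),
\label{T1-1}\\
\|h\|_p\le\frac2\pi C_p^2\|g\|_q
\Big(1+\Big(\frac{2C_p}{\pi^2}\|g\|_q\Big)^{\frac2{p-1}}\Big)
\qquad\text{if } p\ge2,\label{T1-2}\\
\frac12\|g\|_p\le\|J\|_p\le\frac2{\sqrt\pi}\|g\|_p
\big(1+\alpha_p\|g\|_p^p\big)^{1/2},\label{T1-3}\\
\frac{\sqrt\pi}2\|J\|_p\le\|h\|_p\le4\|J\|_p
\big(1+\alpha_p2^p\|J\|_p^p\big).\label{T1-4}
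\end{gather}
\end{theorem}

In \cite{KoKa} the estimate \eqref{T1-1} is obtained only for $p\le2$.

\begin{theorem}\label{T2}
Let $1\le p\le2$, $\|h\|_{p,\omega}<\infty$ and $c_0=e^{H/\pi}$. Then
\begin{gather}
H\le\min\Big\{2\pi\|\mu^\pm\|_\infty,\ \|J\|_{p,\omega},\
2\|g\|_{p,\omega}\big(1+\alpha_p\|g\|_{p,\omega}^p\big)^{1/q}\Big\},
\label{T2-1}\\
\|g\|_{p,\omega}\le2\|h\|_{p,\omega}\le c_0^9\|g\|_{p,\omega},
\label{T2-2}\\
\|g\|_{p,\omega}\le2\|J\|_{p,\omega}\le2c_0^5\|g\|_{p,\omega},
\label{T2-3}\\
\frac{\sqrt\pi}2\|J\|_{p,\omega}\le\|h\|_{p,\omega}
\le c_0^5\sqrt{\frac\pi2}\,\|J\|_{p,\omega},\label{T2-4}\\
\|g\|_{p,\omega}\le2\|\mu^\pm\|_{p,\omega}\le c_0^{18}\|g\|_{p,\omega}.
\label{T2-5}
\end{gather}
\end{theorem}

All upper bounds in Theorem \ref{T1} come from one stronger inequality.

\begin{proposition}\label{P}
Let $V\in L^1(0,1)$, $1\le s<\infty$ and $s\le p\le\infty$. Then
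\begin{equation}\label{main}
2\|h\|_p\le\|g\|_s\Big(1+\frac2\pi\|g\|_s\Big)^{s-1+\frac sp}.
\end{equation}
\end{proposition}

Let us indicate the earlier work and what we take from it. Marchenko and
Ostrovskii \cite{MO} introduced the comb mapping into the theory of the
Hill operator, and Misyura \cite{Mi} carried it over to the Dirac operator.
The use of Bernstein's inequality in Lemma \ref{L3} is an idea from
\cite{MO}. Garnett and Trubowitz \cite{GT} used harmonic measure to bound
gap lengths by heights. The elementary estimates of Lemma \ref{L2}, and
the bound $|g_n|\le2h_n$, are essentially known \cite{MO,KK1,KoKa}; we
prove them again. Two-sided estimates for $p=2$ are due to Korotyaev
\cite{K}.

The closest work is \cite{KoKa}, together with its earlier version for
conformal mappings \cite{KK2}. Its proof of Theorem \ref{T1} rests on an
identity for the Dirichlet integral of the quasimomentum, on a local lower
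bound for this integral quoted from Korotyaev's earlier work, and on a
perturbative estimate for short slits. Short and tall slits are handled
separately, as are the ranges $p\le2$ and $p\ge2$. The proof of Theorem
\ref{T2} there uses in addition a Schwarz-Christoffel estimate of the band
lengths.

Our proof needs none of these. As in \cite{KoKa}, we compare the comb with
the half-plane having only the $n$-th slit. The function that we compare is
the harmonic measure of this slit, which satisfies an exact identity and
yields
$$
2h_n\le|g_n|+\sum_{m\ne n}
\min\Big\{1,\frac{h_nh_m}{\pi^2(n-m)^2}\Big\}|g_m| .
$$
Young's inequality turns this into \eqref{main}. Measuring a boundary set
by its harmonic measure seen from infinity is a standard device, familiar
from the theory of the Loewner equation \cite[Chapter 3]{La}. We have not
seen the displayed inequality or \eqref{main} elsewhere.

Section 2 contains two lemmas on comb mappings. The theorems are deduced
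in Section 3.

\section{Preliminaries}

It costs nothing to allow unequal spacing of the slits. Let
$(u_n)_{n\in\Z}$ be real numbers with $u_*=\inf_n(u_{n+1}-u_n)>0$, and let
$h_n\ge0$ with $H=\sup h_n<\infty$. Let $k=u+iv$ map $\C_+$ conformally
onto $\C_+\setminus\bigcup_n[u_n,u_n+ih_n]$, with $k(iy)=iy(1+o(1))$ as
$y\to+\infty$. The mapping is continuous in $\overline\C_+$. The gap
$g_n=(z_n^-,z_n^+)$ is the preimage of $(u_n,u_n+ih_n]$, and $k$ is real
outside the gaps. We keep the notation \eqref{Amu}. Proposition \ref{P} is
the case $u_n=\pi n$ of the following theorem.

\begin{theorem}\label{Tc}
If $1\le s<\infty$ and $s\le p\le\infty$, then
$$
2\|h\|_p\le\|g\|_s\Big(1+\frac2{u_*}\|g\|_s\Big)^{s-1+\frac sp}.
$$
\end{theorem}

Both lemmas below are trivial when $h_n=0$. So fix $n$ with $a=h_n>0$, and
let
\begin{equation}\label{f}
f(w)=\sqrt{w^2+a^2}=w+\frac{a^2}{2w}+O(w^{-3})\qquad(w\to\infty)
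\end{equation}
be the conformal mapping of $D=\C_+\setminus[0,ia]$ onto $\C_+$. It sends
the two sides of the slit $(0,ia]$ to $(-a,a)$, and $\R\setminus\{0\}$ to
$\R\setminus[-a,a]$. Note that $k(z)-u_n\in D$ for all $z\in\C_+$.

The first lemma is the key step.

\begin{lemma}\label{L1}
For every $n\in\Z$,
\begin{equation}\label{key}
|g_n|\le2h_n\le|g_n|+\sum_{m\ne n}
\min\Big\{1,\frac{h_nh_m}{(u_n-u_m)^2}\Big\}|g_m| .
\end{equation}
\end{lemma}

\begin{proof}
The harmonic measure of the slit in $D$ is
$$
\phi(w)=\frac1\pi\arg\frac{f(w)-a}{f(w)+a}
=\frac{2a}\pi\Im\Big(-\frac1w\Big)+O(|w|^{-3})\qquad(w\to\infty).
$$
It is continuous in $\overline\C_+\setminus\{0\}$, takes values in $[0,1]$,
equals $1$ on $(0,ia]$ and vanishes on $\R\setminus\{0\}$. The harmonic
function $\phi(w)-a\Im(-1/w)$ is bounded above in $D$, and its boundary
values are $\le0$ at all points other than $0$. By the maximum principle,
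which allows one exceptional boundary point for a function bounded above,
\begin{equation}\label{phi}
\phi(w)\le\min\Big\{1,\frac{a\Im w}{|w|^2}\Big\},\qquad w\in D .
\end{equation}

The function $U(z)=\phi(k(z)-u_n)$ is bounded and harmonic in $\C_+$, and
continuous up to $\R\setminus\{z_n^\pm\}$. Hence the Poisson formula gives
$$
\pi yU(iy)=\int_\R\frac{y^2}{x^2+y^2}\,U(x)\,dx .
$$
Let $y\to+\infty$. The left side tends to $2a$, since
$k(iy)-u_n=iy(1+o(1))$. By monotone convergence we get the identity
\begin{equation}\label{id}
2h_n=\int_\R U(x)\,dx .
\end{equation}
Now $U=1$ on $g_n$, and $U=0$ almost everywhere outside the gaps. If
$x\in g_m$ with $m\ne n$, then $k(x)-u_n=u_m-u_n+iv(x)$, where
$0<v(x)\le h_m$. So \eqref{phi} gives
$0\le U(x)\le\min\{1,h_nh_m/(u_n-u_m)^2\}$, and \eqref{key} follows.
\end{proof}

The second lemma supplies the lower bounds. Put
$$
v_n(x)=\sqrt{(x-z_n^-)(z_n^+-x)},\qquad x\in g_n,
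$$
so that $\max v_n=|g_n|/2$ and $\frac2\pi\int_{g_n}v_n\,dx=|g_n|^2/4$.

\begin{lemma}\label{L2}
For every $n\in\Z$,
\begin{gather}
\frac{|g_n|^2}4\le J_n^2\le\frac2\pi h_n|g_n|\le\frac4\pi h_n^2,
\label{J}\\
h_n\le|\mu_n^\pm|,\qquad h_n\le\|J\|_2 .\label{mu}
\end{gather}
\end{lemma}

\begin{proof}
The function $F(z)=f(k(z)-u_n)$ maps $\C_+$ into itself, and
$F(iy)/(iy)\to1$. By the Herglotz representation, $\Im F(z)\ge\Im z$. On
$g_n$ the boundary values of $F^2$ are $h_n^2-v^2\ge0$. Thus $F$ extends by
reflection across $g_n$, and there it is real, with $|F|\le h_n$ and
$F'=\partial_y\Im F\ge1$. Consequently $h_n\mp F(x)\ge|x-z_n^\pm|$, and
\begin{equation}\label{low}
v(x)^2=(h_n-F(x))(h_n+F(x))\ge v_n(x)^2,\qquad x\in g_n .
\end{equation}
Integrating $v_n\le v\le h_n$ over $g_n$ and using $|g_n|\le2h_n$, we
obtain \eqref{J}.

We turn to \eqref{mu}, which is needed only for Theorem \ref{T2}. Since $F$
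increases on $g_n$ and $v(z_n^\pm)=0$, we have $F(x)\to\pm h_n$ as
$x\to z_n^\pm$. Therefore $v(x)^2/|x-z_n^\pm|\ge h_n\pm F(x)\to2h_n$, that
is, $|\mu_n^\pm|\ge h_n$. Finally, \eqref{f}, the bound $\Im F(iy)\ge y$
and the Herglotz representation of $v$ give, as $y\to+\infty$,
$$
\frac{h_n^2}{2y}(1+o(1))=v(iy)-\Im F(iy)\le v(iy)-y
=\frac1\pi\int_\R\frac{y\,v(x)\,dx}{x^2+y^2}\le\frac{\|J\|_2^2}{2y}.
\qedhere
$$
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{Tc} and Proposition \ref{P}]
Set $\kappa_0=1$ and $\kappa_j=\min\{1,H^2/(u_*j)^2\}$ for $j\ne0$. By
\eqref{key}, $2h\le\kappa*g$ termwise. Moreover,
$$
\|\kappa\|_1\le1+2\int_0^\infty\min\Big\{1,\frac{H^2}{u_*^2t^2}\Big\}dt
=1+\frac{4H}{u_*}=:M<\infty .
$$
Since $0\le\kappa_j\le1$, we have $\|\kappa\|_r\le M^{1/r}$ for
$1\le r\le\infty$. Young's inequality, with
$\frac1r=1+\frac1p-\frac1s$, gives
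\begin{equation}\label{young}
2\|h\|_p\le M^{1+\frac1p-\frac1s}\|g\|_s,\qquad s\le p\le\infty .
\end{equation}
For $p=\infty$ this reads $2H\le M^{1-\frac1s}\|g\|_s$. As $M\ge1$, it
follows that
$$
M=1+\frac{4H}{u_*}\le M^{1-\frac1s}\Big(1+\frac2{u_*}\|g\|_s\Big),
\qquad\text{so}\qquad M\le\Big(1+\frac2{u_*}\|g\|_s\Big)^s .
$$
Substituting this into \eqref{young} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The left-hand inequalities in \eqref{T1-1}, \eqref{T1-3}, \eqref{T1-4}
follow termwise from $|g_n|\le2h_n$ and \eqref{J}. For the others it remains
to compare constants.

For $t\ge0$ we have $(1+t)^p\le e$ if $t\le1/p$, and
$1+t\le(p+1)t\le2^pt$ otherwise. Since $e<4$ and $2^{p^2}\le\alpha_p$,
\begin{equation}\label{el}
\Big(1+\frac2\pi G\Big)^p\le4(1+\alpha_pG^p),\qquad G\ge0 .
\end{equation}
Thus \eqref{main} with $s=p$ gives the upper bound in \eqref{T1-1}.
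Combined with $\|g\|_p\le2\|J\|_p$, this gives the upper bound in
\eqref{T1-4}. By \eqref{J} and the Cauchy-Schwarz inequality,
$\|J\|_p^2\le\frac2\pi\|h\|_p\|g\|_p$, so \eqref{T1-1} also gives the upper
bound in \eqref{T1-3}.

Let $p\ge2$ and $t=\frac2\pi\|g\|_q$. For $s=q$ the exponent in
\eqref{main} equals $\frac2{p-1}$. We have
$C_p^2+\pi^2\le\frac32\pi^2\le\frac14\pi^4=C_p^{2p}$, so the Cauchy-Schwarz
inequality gives
$$
(1+t)^2\le\Big(1+\frac{\pi^2}{C_p^2}\Big)\Big(1+\frac{C_p^2t^2}{\pi^2}\Big)
\le C_p^{2(p-1)}\Big(1+\frac{C_p^2t^2}{\pi^2}\Big).
$$
Raise this to the power $\frac1{p-1}\le1$ and use subadditivity of that
power. Then \eqref{main} yields
$$
\|h\|_p\le\frac12\|g\|_q(1+t)^{\frac2{p-1}}
\le\frac12C_p^2\|g\|_q\Big(1+\Big(\frac{C_pt}\pi\Big)^{\frac2{p-1}}\Big),
$$
which implies \eqref{T1-2} because $\frac12\le\frac2\pi$.
\end{proof}

For arbitrary weights we need termwise upper bounds. Here we use
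Bernstein's inequality \cite[Chapter 11]{B}: if $\Phi$ is an entire function
of exponential type at most $1$, bounded on $\R$, then
$\sup_\R|\Phi'|\le\sup_\R|\Phi|$.

\begin{lemma}\label{L3}
Let $V\in L^1(0,1)$ and $c_0=e^{H/\pi}$. Then for every $n\in\Z$,
\begin{equation}\label{up}
2h_n\le c_0^2|g_n|,\qquad 2J_n\le c_0|g_n|,\qquad
2|\mu_n^\pm|\le c_0^4|g_n| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{type}, \eqref{H} and Bernstein's inequality applied twice,
$|\Delta''|\le\cosh H\le c_0^4$ on $\R$. The function $(-1)^n\Delta-1$
vanishes at $z_n^\pm$ and equals $\cosh v-1$ on $g_n$. The error bound for
linear interpolation gives
$$
\tfrac12v(x)^2\le\cosh v(x)-1\le\tfrac12c_0^4(x-z_n^-)(z_n^+-x),
\qquad x\in g_n,
$$
that is, $v\le c_0^2v_n$. To get \eqref{up}, take the maximum over $g_n$,
integrate over $g_n$, and let $x\to z_n^\pm$ in \eqref{Amu}, respectively.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
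Lemmas \ref{L1}, \ref{L2} and \ref{L3} give, for every $n$,
\begin{gather*}
|g_n|\le2h_n\le c_0^2|g_n|,\qquad |g_n|\le2J_n\le c_0|g_n|,\\
\frac{\sqrt\pi}2J_n\le h_n\le c_0^2J_n,\qquad
|g_n|\le2|\mu_n^\pm|\le c_0^4|g_n| .
\end{gather*}
Since $c_0\ge1$, these imply \eqref{T2-2}--\eqref{T2-5}. By \eqref{mu},
$H\le\|\mu^\pm\|_\infty$ and $H\le\|J\|_2\le\|J\|_p\le\|J\|_{p,\omega}$.
Finally, let $G=\|g\|_{p,\omega}\ge\|g\|_p$. Apply \eqref{main} with the
pair $(s,p)$ replaced by $(p,\infty)$, and then \eqref{el}. As $p-1=p/q$,
$$
H\le\frac G2\Big(1+\frac2\pi G\Big)^{p-1}
\le\frac G2\big(4(1+\alpha_pG^p)\big)^{1/q}\le2G(1+\alpha_pG^p)^{1/q}.
$$
This proves \eqref{T2-1}.
\end{proof}

\end{document}
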